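\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
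\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\Nsp}{N_{\mathrm{split}}}

\title{The Limit Law of First Passage Times\\ of Branching Random Walks in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the time at which a supercritical discrete-time branching random walk in $\R^d$ first reaches a distant ball. Conditioned on survival, and up to a vanishing error in total variation, this time is obtained by adding a randomly shifted Gumbel variable to a deterministic centering and rounding up. The random shift is given by the derivative martingale in the direction of the target. Previously, the fluctuations were only known to be tight. For independent jumps and offspring distribution $\{p_j\}$, the result holds if and only if $\sum_j j(\log j)^2p_j<\infty$. We also allow dependent siblings, lattice jumps, general targets and varying directions. The results follow from the convergence of the space-time point process of particles near the target.
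\end{abstract}

\section{Introduction}

In a branching random walk (BRW) on $\R^d$, each particle is replaced after one unit of time by a random family of children scattered around it. For $d=1$, the edge of the resulting cloud is well understood. The recentered maximum converges in law to a randomly shifted Gumbel variable \cite{Aidekon,BDZ}, and the point process of nearby particles converges as well \cite{Madaule}. These theorems parallel those for branching Brownian motion (BBM) \cite{ABK,Bramson,LS}; see \cite{Shi} for an introduction.

For $d\geq2$, limit laws are available for BBM. They concern the maximal norm and the extremal process \cite{BKLMZ,KLZ} and, through the Fisher--KPP equation, the probability that a given distant ball is occupied at a given time \cite{Gartner,RRR}. For the Fisher--KPP equation on $\Z^d$, Hu \cite{Hu} recently located the front along the coordinate axes up to a bounded phase.

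This paper is about the first passage time (FPT) $\tau_\bx$ of a BRW to the unit ball centered at a distant point $\bx$. Motivated by shortest paths in polymer networks, Blanchet, Cai, Mohanty and Zhang \cite{BCMZ} identified the linear and logarithmic terms of $\tau_\bx$ along a fixed ray. Their error is $O_\p(\log\log|\bx|)$ for spherically symmetric jumps and $o_\p(\log|\bx|)$ in general. Blanchet and Zhang \cite{BZ} reduced the error to $O_\p(1)$, for non-lattice jumps and offspring distributions of finite variance. Both papers leave open whether the $O_\p(1)$ term converges in law, and \cite{BZ} asks for a description of the limit.

We answer both questions. Since $\tau_\bx$ is an integer, convergence fails in the literal sense, but rounding is the only obstruction. We also find the exact moment condition under which the centering is correct. The results are stated in Section \ref{sec:results}, proved in Section \ref{sec:proofs} and extended in Section \ref{sec:ext}. Estimates for a single random walk are proved in the appendix.

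\subsection{Notation and assumptions}

The BRW starts from one particle at the origin. The displacements of the children of each particle form an independent copy of a fixed point process. The number of children is finite almost surely, and its mean lies in $(1,\infty]$. A particle $u$ has generation $|u|$, position $\bet(u)\in\R^d$ and ancestors $u_0,\dots,u_{|u|}=u$. We write $\cF_k$ for the $\sigma$-field of the first $k$ generations and $\cS$ for the survival event. For $K\subseteq\R^d$, put
\[
\tau(K):=\inf\{|u|:\bet(u)\in K\},
\]
so that $\tau_\bx$ is the value of $\tau$ on the unit ball centered at $\bx$.

\subsubsection{Independent jumps}\label{sec:iid}

In the model of \cite{BCMZ,BZ}, the number of children has law $\{p_j\}$ with mean $\rho\in(1,\infty)$, and the children jump independently according to a random vector $\bxi$. The jump is centered and non-lattice, meaning that $|\E e^{\ii\bt\cdot\bxi}|<1$ for $\bt\neq\mathbf 0$. Let $\Lambda(\bla)=\log\E e^{\bla\cdot\bxi}$, and let $I$ be its Legendre transform.

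We call a unit vector $\be$ \emph{regular} if there are $c(\be)>0$ and $\bla(\be)$ in the interior of $\{\Lambda<\infty\}$ with
\[
\nabla\Lambda(\bla(\be))=c(\be)\be,\qquad I(c(\be)\be)=\log\rho.
\]
For the first coordinate vector $\be_1$, this is assumption (A6) in the form used in \cite{BCMZ,BZ}. Put $\gamma(\be):=c(\be)\,\bla(\be)\cdot\be=\log\rho+\Lambda(\bla(\be))$, which is positive because $\Lambda\geq0$. By the implicit function theorem, the regular directions form an open set on which $c,\bla,\gamma$ are continuous. When $\bx/|\bx|$ is regular, define
\begin{equation}\label{eq:A}
A(\bx):=\frac{|\bx|}{c}+\frac{d+2}{2\gamma}\log\frac{|\bx|}{c},\qquad c=c(\bx/|\bx|),\quad\gamma=\gamma(\bx/|\bx|).
\end{equation}
On the ray through $\be_1$, this differs from the centering of \cite{BCMZ,BZ} by a constant.

\subsubsection{General reproduction laws}

We fix a closed subgroup $\HH$ of $\R^d$ that spans $\R^d$, and a nonempty compact set $\cC\subseteq\R^d$ of tilting parameters. The main examples are $\HH=\R^d$ and $\HH=\Z^d$. A single point is enough for $\cC$ when the direction of the target is fixed. Let
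\[
\bar e(\by):=\max_{\bla\in\cC}e^{\bla\cdot\by},\qquad \overline W:=\sum_{|u|=1}\bar e(\bet(u)).
\]
For $\bla\in\cC$, put $\gamma:=\log\E\sum_{|u|=1}e^{\bla\cdot\bet(u)}$ and $\mu:=\E\sum_{|u|=1}e^{\bla\cdot\bet(u)-\gamma}\delta_{\bet(u)}$. Let $\bv$ and $\Sigma$ be the mean and covariance of the probability measure $\mu$. We use the following assumptions.
\begin{itemize}
\item[(B1)] The intensity measure of the first generation is carried by $\HH$, and by no coset of a proper closed subgroup of $\HH$.
\item[(B2)] $\E\sum_{|u|=1}(1+|\bet(u)|^2)\,\bar e(\bet(u))<\infty$, and $\bla\cdot\bv=\gamma$ for every $\bla\in\cC$.
\item[(B3)] $\E[\overline W(\log_+\overline W)^2]<\infty$.
\end{itemize}
For independent jumps and $\bla=\bla(\be)$, we have $\gamma=\gamma(\be)$ and $\bv=c(\be)\be$, so that $\bla\cdot\bv=\gamma$.

We work in the space-time group $\G:=\Z\times\HH$ and write $z(u):=(|u|,\bet(u))$. The \emph{height} of $z=(m,\by)$ is
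\[
V(z):=\gamma m-\bla\cdot\by,
\]
and $V(u):=V(z(u))$. We set
\[
W:=\sum_{|u|=1}e^{-V(u)},\qquad D:=\lim_{k\to\infty}\sum_{|u|=k}V(u)e^{-V(u)}.
\]
The limit $D$ of the derivative martingale exists almost surely and is nonnegative (Section \ref{sec:prelim}). Further, let
\[
\sigma^2:=\bla\cdot\Sigma\bla,\qquad c_0:=\frac{2}{\sigma^2(2\pi)^{d/2}\sqrt{\det\Sigma}}.
\]
All of these quantities depend on $\bla$. When $\bla_i\to\bla$, those evaluated at $\bla_i$ carry the index $i$.

Let $\m$ be the Haar measure of $\HH$ that gives large balls asymptotically their Lebesgue volume. Thus $\m$ is Lebesgue measure on $\R^d$ and counting measure on $\Z^d$. We also write $\m$ for its product with counting measure on $\Z$. Finally, $\G_r:=\{-r\}\times\HH$, and $\p_z$ is the law of the BRW started from the space-time point $z$.

\subsection{Main results}\label{sec:results}

We begin with independent jumps.

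\begin{theorem}\label{thm:iid}
Consider the model of Section \ref{sec:iid}. Let $\be$ be regular, and let $|\bx|\to\infty$ with $\bx/|\bx|\to\be$. Let $\gamma$ and $D$ correspond to $\bla(\be)$.
\begin{enumerate}[(i)]
\item If $\sum_{j\geq1} j(\log j)^2p_j<\infty$, then $D>0$ a.s.\ on $\cS$, and there is $\kappa=\kappa(\be)\in(0,\infty)$ such that
\[
\sup_{n\in\Z}\Big|\p(\tau_\bx>n\mid\cS)-\E\Big[\exp\big(-\kappa De^{\gamma(n-A(\bx))}\big)\,\Big|\,\cS\Big]\Big|\longrightarrow0.
\]
\item If $\sum_{j\geq1} j(\log j)^2p_j=\infty$, then $\tau_\bx-A(\bx)\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

In particular, $\tau_\bx-A(\bx)$ is tight on survival if and only if $\sum j(\log j)^2p_j<\infty$. The next statement settles the question of convergence in law.

\begin{corollary}\label{cor:gumbel}
In the setting of Theorem \ref{thm:iid}(i), condition on $\cS$. Let $\Theta:=-(\log(\kappa D)+\mathfrak G)/\gamma$, where $\mathfrak G$ is an independent standard Gumbel variable. Then the total variation distance between the laws of $\tau_\bx$ and $\lceil A(\bx)+\Theta\rceil$ tends to zero. If the fractional part of $A(\bx)$ tends to $s$, then $\tau_\bx-\lfloor A(\bx)\rfloor$ converges in law to $\lceil s+\Theta\rceil$. There is no deterministic function $b$ such that $\tau_{x\be}-b(x)$ converges in law as $x\to\infty$ in $\R$.
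\end{corollary}

Theorem \ref{thm:iid} is a special case of the following result, which also identifies the constant.

\begin{theorem}\label{thm:general}
Assume (B1) and (B2). Let $K\subseteq\HH$ be a bounded Borel set with $\m(K)>0$ whose boundary in $\HH$ is $\m$-null. Let $\bla_i\to\bla$ in $\cC$, with $\gamma>0$. Let $\bx_i\in\HH$ satisfy $t_i:=\bla_i\cdot\bx_i/\gamma_i\to\infty$ and $\bx_i-t_i\bv_i=o(\sqrt{t_i})$, and put
\[
A_i:=t_i+\frac{d+2}{2\gamma_i}\log t_i.
\]
\begin{enumerate}[(i)]
\item Under (B3), $D>0$ a.s.\ on $\cS$, the limit
\begin{equation}\label{eq:kappaK}
\kappa:=c_0\lim_{r\to\infty}\int_\HH(\bla\cdot\by-\gamma r)_+\,e^{\bla\cdot\by-\gamma r}\,\p(\tau(\by+K)\leq r)\,\m(\mathrm d\by)
\end{equation}
exists in $(0,\infty)$, and for every event $E$ determined by the BRW,
\[
\sup_{n\in\Z}\Big|\p\big(E\cap\{\tau(\bx_i+K)>n\}\big)-\E\Big[\one_E\exp\big(-\kappa De^{\gamma(n-A_i)}\big)\Big]\Big|\longrightarrow0.
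\]
\item If $\E[W(\log_+W)^2]=\infty$, then $\tau(\bx_i+K)-A_i\to+\infty$ in probability.
\end{enumerate}
\end{theorem}

When $\cC$ is a single point, the two cases are complementary.

Behind Theorem \ref{thm:general} is a description of all particles near the target. We call a sequence of pairs $\bla_i\in\cC$, $\zeta_i=(n_i,\bx_i)\in\G$ \emph{admissible with limit $(\bla,\theta)$} if
\[
\bla_i\to\bla,\qquad n_i\to\infty,\qquad \bx_i-n_i\bv_i=o(\sqrt{n_i}),\qquad
\theta_i:=n_i^{-1-d/2}e^{V_i(\zeta_i)}\to\theta\in(0,\infty).
\]
A \emph{test function} for $\bla$ is a Borel map $f:\G\to[0,\infty]$ that is continuous $\m$-a.e.\ and vanishes outside a Borel set $B$ satisfying
\begin{equation}\label{eq:cone}
V(z)\leq C-c|z|\quad\text{for all }z\in B,\qquad\text{for some }C,c>0.
\end{equation}
Every bounded set satisfies \eqref{eq:cone}. With sums running over all generations, put
\[
N_i(f):=\sum_uf(z(u)-\zeta_i),\qquad
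\Psi_f(z):=\E_z\big[1-e^{-\sum_uf(z(u))}\big],\qquad
\kappa_r(f):=c_0\int_{\G_r}V_+e^V\Psi_f\dd\m.
\]

\begin{theorem}\label{thm:local}
Assume (B1) and (B2). Consider an admissible sequence with limit $(\bla,\theta)$ and a test function $f$ for $\bla$.
\begin{enumerate}[(i)]
\item Under (B3), $\kappa(f):=\lim_{r\to\infty}\kappa_r(f)$ exists and is finite. For every event $E$ determined by the BRW,
\[
\E\big[\one_Ee^{-N_i(f)}\big]\longrightarrow\E\big[\one_Ee^{-\theta\kappa(f)D}\big].
\]
In particular, the point processes $\sum_u\delta_{z(u)-\zeta_i}$ converge in law for the vague topology on $\G$.
\item If $\E[W(\log_+W)^2]=\infty$, then $\p(N_i(f)\neq0)\to0$.
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}

The general plan is that of A\"{\i}d\'ekon \cite{Aidekon} for the one-dimensional minimum. We estimate the small probability that a BRW started far behind reaches the target, and then condition on an early generation as in \cite{LS}. We also borrow the two-level barrier of \cite{Aidekon,AS}: a path should stay above height $-a$ at all times, and above $h-L$ during the second half of its life, where $h$ is the height of the target.

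The difficulty for $d\geq2$ is that $h\approx\frac{d+2}2\log n$, whereas the lowest particles of generation $n$ have height about $\frac32\log n$. Many particles therefore violate the second barrier. Moreover, the paths that violate it and then reach the target dominate the first moment. We must show that such paths are unlikely even though their expected number is large.

To do this, we cut the path at the lowest point of its second half. Suppose that this point lies $j$ units below the target. If it is within space-time distance $e^{cj}$ of the target, we count the possible lowest points, which costs $e^{-j}$ times a volume. Otherwise we count the particles that reach the target, and the long final stretch above the lowest point makes this count small. Both bounds decay exponentially in $j$ (Lemma \ref{lem:deep}). This alternative is related to the one between dispersion and cardinality of clusters in \cite{BZ}, but it requires no multi-scale analysis of the genealogy.

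Once the barrier is in place, a truncated spine estimate shows that the particles reaching the target have a recent common ancestor (Lemma \ref{lem:cluster}). A local limit theorem for this ancestor gives the constant. Formula \eqref{eq:kappaK} is the analogue of the known expression for the constant of one-dimensional BBM \cite{ABK,Bramson}.

\section{Proofs of main results}\label{sec:proofs}

Assumptions (B1) and (B2) are in force throughout, and (B3) is used only where stated. We write $X\ll Y$ for $X\leq CY$. Constants may depend on the reproduction law, on $\cC$ and on the set $B$ under discussion, but not on $\bla\in\cC$. Subsets of $\G$ are assumed to be Borel.

A \emph{cell} is a nonempty set $\{m\}\times(\HH\cap(\mathbf q+[0,1)^d))$ with $\mathbf q\in\Z^d$. We write $|Q|$ for the distance from a cell $Q$ to the origin. The height varies by $O(1)$ on a cell, and $\m(Q)\ll1$.

\subsection{Preliminaries}\label{sec:prelim}

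By (B2) and dominated convergence, $\gamma,\bv,\Sigma$ are continuous on $\cC$, and $|\by|^2$ is uniformly integrable under the measures $\mu$. The matrix $\Sigma$ is invertible by (B1), and $\bla\neq\mathbf0$ by supercriticality and (B2). Hence $\sigma^2$ is bounded below.

We use the spine decomposition \cite{Lyons,Shi}. For every $m$ and every nonnegative functional $\Phi$ of the BRW with a marked particle,
\begin{equation}\label{eq:spine}
\E\sum_{|u|=m}\Phi(u)=\E^*\big[e^{V(w_m)}\Phi(w_m)\big].
\end{equation}
Under $\p^*$, the families of $w_0,\dots,w_{m-1}$, each with its marked child $w_{k+1}$, are i.i.d. Their law is $g\mapsto\E\sum_{|u|=1}e^{-V(u)}g(\text{family},u)$. The particle $w_m$ and all unmarked children start independent ordinary BRWs. The path $Z_k=(k,\bX_k):=z(w_k)$ is a random walk whose spatial steps have law $\mu$. Both
\[
\bY_k:=\bX_k-k\bv\qquad\text{and}\qquad S_k:=V(Z_k)=-\bla\cdot\bY_k
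\]
are centered. When $\Phi$ depends only on the path, \eqref{eq:spine} is the many-to-one formula, and we omit the star. Applied at the first passage below $-a$, it gives
\begin{equation}\label{eq:globalmin}
\p\big(\inf\nolimits_uV(u)<-a\big)\leq e^{-a},\qquad a\geq0.
\end{equation}

We have $\E W=1$, $\E\sum_{|u|=1}V(u)e^{-V(u)}=0$ and $\E\sum_{|u|=1}V(u)^2e^{-V(u)}=\sigma^2\in(0,\infty)$. Under these conditions, the following facts are known.
\begin{itemize}
\item $\sum_{|u|=k}e^{-V(u)}\to0$ a.s., and so $\min_{|u|=k}V(u)\to\infty$ a.s.\ \cite{Lyons}.
\item The limit $D$ exists a.s.\ in $[0,\infty)$ \cite[Theorem 5.1]{BK}.
\item Let $W':=\sum_{|u|=1}V(u)_+e^{-V(u)}$. If $\E[W(\log_+W)^2+W'\log_+W']<\infty$, then $D>0$ a.s.\ on $\cS$. Otherwise $D=0$ a.s.\ \cite[Theorem 1.1]{Chen}.
\end{itemize}

Put $\Omega:=\sum_{|u|=1}(1+|\bet(u)|)\bar e(\bet(u))$. Define a finite measure $\nu$ on pairs $(\by,\omega)$ by
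\[
\int g\dd\nu:=\E\sum_{|u|=1}\bar e(\bet(u))\,g(\bet(u),\Omega).
\]
Distinguishing whether $\Omega\leq\overline W^2$ shows that $\overline W(\log_+\Omega)^2\leq4\overline W(\log_+\overline W)^2+C\Omega$. Thus (B2) and (B3) imply
\begin{equation}\label{eq:nu}
\int\big(|\by|^2+(\log_+\omega)^2\big)\dd\nu<\infty.
\end{equation}
By Cauchy--Schwarz, $\E[\Omega\log_+\Omega]=\int(1+|\by|)\log_+\omega\dd\nu<\infty$. Since $W\ll\overline W$ and $W'\ll\Omega$, assumption (B3) implies that $D>0$ a.s.\ on $\cS$.

\subsection{Random walk estimates}

For $a\geq0$, let $T_a:=\min\{k:a+S_k<0\}$ and $U(a):=\E[-S_{T_a}]$. Define $\widehat T_a$ and $\widehat U(a)$ in the same way for the reflected walk $\widehat S:=-S$, and set $\widehat U(b):=0$ for $b<0$. The following bounds are classical for fixed $\bla$. The appendix proves them uniformly on $\cC$.

\begin{lemma}\label{lem:ballot}
Let $a,b\geq0$ and $m\geq0$. The following statements hold, as do their analogues for $\widehat S$.
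\begin{enumerate}[(i)]
\item $\sum_k\p(T_a>k,\ a+S_k\in[b,b+1])\ll1+\min(a,b)$.
\item For each $\ee>0$, $a\leq U(a)\leq(1+\ee)a+C_\ee$. Moreover, $\E[a+S_m;T_a>m]\uparrow U(a)$ as $m\to\infty$, uniformly for $\bla\in\cC$ and bounded $a$.
\item $\p(T_a>m)\ll(1+a)(1+m)^{-1/2}$.
\item For every unit cube $\Delta\subseteq\R^d$,
\[
\p\big(a+S_k\geq0\text{ and }b+S_{m-k}-S_m\geq0\text{ for }k\leq\tfrac m{20};\ \bX_m\in\Delta\big)\ll\frac{(1+a)(1+b)}{(1+m)^{1+d/2}}.
\]
\item $\p(T_a>m,\ a+S_m\in[b,b+1])\ll(1+a)(1+b)(1+m)^{-3/2}$.
\end{enumerate}
\end{lemma}

Given $\zeta=(n,\bx)\in\G$ and $a,L\geq0$, we write
\[
h:=V(\zeta),\qquad\theta:=n^{-1-d/2}e^h.
\]
A path is \emph{safe} if its height is always at least $-a$. It is \emph{good} if it is safe and its height is at least $h-L$ at all of its times $k\geq n/2$. A particle is safe or good if its ancestral path is. The next proposition is also proved in the appendix.

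\begin{proposition}\label{prop:llt}
Fix $a,L\geq0$ and an integer $r\geq0$. Let $F:\HH\to\R$ be bounded, compactly supported and continuous $\m$-a.e. Along any admissible sequence, with all quantities evaluated at $(\bla_i,\zeta_i)$,
\[
n^{1+d/2}\,\E\big[F(\bX_{n-r}-\bx);\ (Z_k)_{k\leq n-r}\text{ is good}\big]
-c_0U(a)\int_\HH F(\by)\,\widehat U\big(V(-r,\by)+L\big)\,\m(\mathrm d\by)\longrightarrow0.
\]
\end{proposition}

\subsection{Removing deep excursions}

Let $B\subseteq\G$ be bounded. Let $p(z)$ be the probability under $\p_z$ that some particle reaches $B$ along a path whose height never falls below $V(z)$. For a cell $Q$, put $\pi(Q):=(\sup_Qe^V)(\sup_Qp)$.

\begin{lemma}\label{lem:deep}
There is $c>0$ such that, for all $L\geq0$,
\[
\sum_Q\pi(Q)\ll1,\qquad\sum_{Q:\ \inf_QV<-L}\pi(Q)\ll e^{-cL}.
\]
\end{lemma}

\begin{proof}
For $j\in\Z$, let $\mathcal Q_j$ consist of the cells with $\inf_QV\in[-j-1,-j)$ on which $p$ is not identically zero. If $p(z)>0$, both the height and the time coordinate of $z$ are bounded above by a constant. Hence $\mathcal Q_j$ is empty for $j<-C$, and each of its cells has time coordinate $-\ell$ with $\ell\geq-C$.

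Put $R:=e^{j/(4d+2)}$. Call $Q\in\mathcal Q_j$ \emph{near} if $\ell\leq R$ and $Q$ contains a point $(-\ell,\by)$ with $|\by+\ell\bv|\leq R^2$. There are $O(R^{2d+1})=O(e^{j/2})$ near cells, and each has $\pi(Q)\ll e^{-j}$. Together they contribute $O(e^{-j/2})$.

For the other cells we use the many-to-one formula, which gives
\[
\pi(Q)\ll\sum_{m\geq0}\p(T_0>m,\ Z_m\in B-Q).
\]
A given point belongs to $B-Q$ for only $O(1)$ cells $Q$. If $Z_m\in B-Q$ and $Q\in\mathcal Q_j$ is not near, then $|S_m-j|\leq C$, and either $m>R-C$ or $|\bY_m|>R^2-C$. By Lemma \ref{lem:ballot}(v) and Chebyshev's inequality, these cells contribute at most a constant times
\[
\sum_{m>R-C}\frac{1+|j|}{(1+m)^{3/2}}+\sum_{m\leq R}\p(|\bY_m|>R^2-C)\ll(1+|j|)R^{-1/2}+R^{-2}.
\]
Thus $\sum_{Q\in\mathcal Q_j}\pi(Q)\ll e^{-cj}$. Summing over $j$ proves both bounds.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $B$ be bounded. Suppose that $n\geq n_0(B)$, $a,L\geq0$ and $h+a\leq n^{1/10}$.
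\begin{enumerate}[(i)]
\item The probability that $\zeta+B$ contains a safe particle is $\ll(1+a)\theta$.
\item The probability that $\zeta+B$ contains a safe particle that is not good is $\ll(1+a)\theta(e^{-cL}+n^{-1/10})$.
\item Let $0\leq r\leq n/4$ and $h-L\geq-a$. The expected number of good particles of generation $n-r$ having a descendant in $\zeta+B$ that is not good is $\ll(1+a)\theta e^{-cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w$ a \emph{record} if $|w|\geq3n/4$, $V(w_k)\geq-a$ for $k\leq n/2$, and $V(w_k)\geq V(w)$ for $n/2\leq k\leq|w|$. A record \emph{succeeds} if it has a descendant in $\zeta+B$, possibly itself, reached without going below $V(w)$. Given $\cF_{|w|}$, this has probability $p(z(w)-\zeta)$.

Let $Q$ be a cell on which $p$ is not identically zero. By the many-to-one formula and Lemma \ref{lem:ballot}(iv) with $b=0$, the expected number of records in $\zeta+Q$ is $\ll(1+a)\theta\sup_Qe^V$. Lemma \ref{lem:deep} then gives
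\begin{equation}\label{eq:records}
\begin{aligned}
\E\,\#\{\text{successful records}\}&\ll(1+a)\theta,\\
\E\,\#\{\text{successful records below height }h-L\}&\ll(1+a)\theta e^{-cL}.
\end{aligned}
\end{equation}

For a particle $u$ in $\zeta+B$, let $u^\downarrow$ be the first ancestor of smallest height among $u_k$, $n/2\leq k\leq|u|$. If $V(u_k)\geq-a$ for $k\leq n/2$ and $|u^\downarrow|\geq3n/4$, then $u^\downarrow$ is a successful record. In the situation of (iii), $u^\downarrow$ lies below $h-L$ and descends from the good particle $u_{n-r}$. Distinct good particles of generation $n-r$ thus give distinct records, and (iii) follows from \eqref{eq:records}.

For (i) and (ii), it remains to count the safe particles $u$ in $\zeta+B$ with $k:=|u^\downarrow|<3n/4$. At times $k$ and $|u|$, such a path is within $J:=n^{1/10}+C$ of the level $-a$. By Lemma \ref{lem:ballot}(v), its first $k$ steps have probability $\ll(1+a)J^2n^{-3/2}$. By Lemma \ref{lem:ballot}(iv), the remaining steps have conditional probability $\ll J^2n^{-1-d/2}$. Summing over $k$, the expected number of these particles is
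\[
\ll(1+a)\theta J^4n^{-1/2}\ll(1+a)\theta n^{-1/10}.\qedhere
\]
\end{proof}

Lemma \ref{lem:deep} also controls the integrals that define $\kappa_r$. Write $q_B(z):=\p_z(\text{some particle visits }B)$.

\begin{lemma}\label{lem:haar}
If $B$ is bounded, then $\sup_{r\in\Z}\int_{\G_r}V_+e^Vq_B\dd\m\ll1$. Moreover, for each $\bla$, $\int_{\G_r}e^Vq_B\dd\m\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Cutting a path that reaches $B$ at its lowest point gives
\[
e^{V(z)}q_B(z)\leq\sum_{k\geq0}\E\big[e^{V(z+Z_k)}p(z+Z_k);\ S_k\leq S_j\text{ for }j\leq k\big].
\]
Multiply by $\varphi(V(z))$, where $\varphi\geq0$, and integrate over $\G_r$. Translation invariance of $\m$ and time reversal yield
\[
\int_{\G_r}\varphi(V)e^Vq_B\dd\m\leq\sum_{k\geq0}\int_{\G_{r-k}}e^{V(z)}p(z)\,\E\big[\varphi(V(z)+\widehat S_k);\ \widehat T_0>k\big]\,\m(\mathrm dz).
\]
By Lemma \ref{lem:deep}, $\int_\G e^Vp\dd\m\ll1$. For $\varphi(t)=t_+$, the expectation is at most $C+\widehat U(0)$ wherever $p>0$. This proves the first claim. For $\varphi=1$, the expectation at $z=(m,\by)$ is $\p(\widehat T_0>r+m)$, and the second claim follows by dominated convergence.
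\end{proof}

The next lemma will let us pass to unbounded sets.

\begin{lemma}\label{lem:far}
Let $B$ satisfy \eqref{eq:cone} for $\bla$, and put $B_R:=\{z\in B:|z|\geq R\}$. For any admissible sequence with limit $(\bla,\theta)$ and all $a,R\geq0$,
\begin{equation}\label{eq:far1}
\limsup_{i\to\infty}\p(\zeta_i+B_R\text{ contains a particle})\leq e^{-a}+C(1+a)\theta e^{-cR}.
\end{equation}
For all large $R$,
\begin{equation}\label{eq:far2}
\sup_r\int_{\G_r}V_+e^Vq_{B_R}\dd\m\ll e^{-cR}.
\end{equation}
\end{lemma}

\begin{proof}
In each cell $Q$ that meets $B_R$, choose $z_Q\in Q\cap B_R$. Then $Q\subseteq z_Q+B'$, where $B':=\{0\}\times(\HH\cap[-1,1]^d)$.

For large $i$, we have $V_i(z)\leq C-c|z|/2$ on $B$. A safe particle can therefore lie in $\zeta_i+Q$ only if $|z_Q|=O(\log n_i)$. For such a cell, Lemma \ref{lem:barrier}(i), applied to $\zeta_i+z_Q$ and $B'$, bounds the probability by $C(1+a)\theta_ie^{-c|z_Q|/2}$. Summing over $Q$ and using \eqref{eq:globalmin} gives \eqref{eq:far1}.

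For large $R$, we have $V(z_Q)\leq0$. Translating by $z_Q$ and applying Lemma \ref{lem:haar} to $B'$ gives $\int_{\G_r}V_+e^Vq_Q\dd\m\ll e^{V(z_Q)}$. Summing over $Q$ gives \eqref{eq:far2}.
\end{proof}

\subsection{The particles at the target have a recent common ancestor}

Let $\Nsp$ be the number of good particles $u$ in $\zeta+B$ for which there is a good particle $u'$ in $\zeta+B$ with $u'_{n-r}\neq u_{n-r}$.

\begin{lemma}\label{lem:cluster}
Assume (B3). Fix a bounded set $B$ and $L,M\geq0$. There is a function $\delta$ with $\delta(s)\to0$ as $s\to\infty$ such that, whenever $a\geq0$, $\theta\leq Me^{-a}$, $r\geq r_0(B)$ and $n\geq n_0(B,r)$,
\[
\E\Nsp\leq(1+a)\theta\,(\delta(a)+\delta(r)).
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $L$ and $M$. We take $r_0$ so large that every time coordinate occurring in $B$ has absolute value less than $r_0/4$.

Apply \eqref{eq:spine} for each of the $O(1)$ generations $m$ that meet $\zeta+B$. Let $\mathcal I$ be the event that $w_m$ is good and lies in $\zeta+B$. If $w_m$ is counted by $\Nsp$, then $u'$ descends from a sibling of $w_{k+1}$ for some $k<n-r$. Let $E_k$ be the expected number of good particles in $\zeta+B$ that descend from these siblings, given the families along the spine. It suffices to bound
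\begin{equation}\label{eq:sumk}
e^h\sum_{k<n-r}\E^*\big[\one_{\mathcal I}\min(1,E_k)\big].
\end{equation}
Let $\bxi_k$ be the displacement from $w_k$ to $w_{k+1}$, and let $\Omega_k$ be the value of $\Omega$ for the family of $w_k$. The pairs $(\bxi_k,\Omega_k)$ are i.i.d., and their law is at most $C\nu$.

\smallskip\noindent\emph{Early branching: $k\leq3n/4$.}
Consider a walk started at time $k+1$ from height $b'-a$, where $b'\geq0$. By Lemma \ref{lem:ballot}(iv), it respects both barriers and reaches $\zeta+B$ with probability $\ll(1+b')n^{-1-d/2}$. Put $b:=a+S_k$, which is nonnegative on $\mathcal I$. Applying the preceding bound to each sibling $y$ of $w_{k+1}$ gives
\[
E_k\ll\theta\sum_y(1+a+V(y))_+\,e^{-V(y)}\ll\theta e^a(1+b)e^{-b}\Omega_k\ll e^{-b/2}\Omega_k.
\]
Applying it to the spine after time $k+1$ shows that the $k$th term of \eqref{eq:sumk} is
\[
\ll\theta\,\E^*\big[(1+b+|\bxi_k|)\min(1,e^{-b/2}\Omega_k);\ T_a>k\big].
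\]
By Lemma \ref{lem:ballot}(i), the sum of these terms is
\[
\ll(1+a)\theta\int\sum_{j\geq0}\frac{1+\min(a,j)}{1+a}\,(1+j+|\by|)\min(1,e^{-j/2}\omega)\dd\nu.
\]
Now
\begin{equation}\label{eq:dom}
\sum_{j\geq0}(1+j+|\by|)\min(1,e^{-j/2}\omega)\ll(1+\log_+\omega)(1+\log_+\omega+|\by|),
\end{equation}
and the right side is $\nu$-integrable by \eqref{eq:nu}. Hence the integral tends to zero as $a\to\infty$.

\smallskip\noindent\emph{Late branching: $k>3n/4$.}
Put $b_0:=L+\sup_B|V|$ and $\beta_\ell:=b_0+S_{m-\ell}-S_m$, so that $\beta_\ell-b_0$ is a copy of $\widehat S$. On $\mathcal I$, we have $\beta_\ell=S_{m-\ell}-h+O(1)$, and $\beta_\ell\geq0$ whenever $m-\ell\geq n/2$. Let $\ell:=m-k-1\geq r/2$ and $\beta:=\beta_{\ell+1}$. The many-to-one formula without barriers gives, on $\mathcal I$,
\[
E_k\ll\sum_ye^{h-V(y)}\ll e^{-\beta}\Omega_k.
\]
Condition on the families of $w_k,\dots,w_{m-1}$. By Lemma \ref{lem:ballot}(iv), the first $k$ steps are compatible with $\mathcal I$ with probability $\ll(1+a)(1+\beta)n^{-1-d/2}$. So the $k$th term of \eqref{eq:sumk} is
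\[
\ll(1+a)\theta\,\E^*\big[(1+\beta)\min(1,e^{-\beta}\Omega_k);\ \beta_0,\dots,\beta_{\ell+1}\geq0\big].
\]
The pair $(\bxi_k,\Omega_k)$ is independent of $\beta_0,\dots,\beta_\ell$, and $\beta=\beta_\ell+\bla\cdot(\bxi_k-\bv)$. Fix the value $(\by,\omega)$ of this pair. By Lemma \ref{lem:ballot}(i) and (v),
\[
\sum_{\ell\geq r/2}\p\big(\beta_0,\dots,\beta_\ell\geq0,\ \beta_\ell+\bla\cdot(\by-\bv)\in[j,j+1]\big)\ll\min\Big(1,\frac{1+j+|\by|}{\sqrt r}\Big).
\]
The late terms therefore sum to
\[
\ll(1+a)\theta\int\sum_{j\geq0}(1+j)\min(1,e^{-j}\omega)\min\Big(1,\frac{1+j+|\by|}{\sqrt r}\Big)\dd\nu.
\]
By \eqref{eq:dom} and dominated convergence, this integral tends to zero as $r\to\infty$.
\end{proof}

\subsection{The probability of an early arrival}

In this subsection we usually drop the index $i$ along an admissible sequence, and we denote its limit by $(\bla_*,\theta_*)$. Test functions, $\kappa_r$ and $\kappa$ refer to $\bla_*$.

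For each $M>0$ and $a\geq1$, there is an admissible sequence with constant tilt $\bla_*$ and
\begin{equation}\label{eq:exist}
cMe^{-a}\leq\theta_*\leq Me^{-a},
\end{equation}
where $c>0$ does not depend on $a$. Indeed, let $h_n:=(1+d/2)\log n-a+\log M-C$. Choose $\bx_n\in\HH$ within bounded distance of $n\bv_*-h_n\bla_*/|\bla_*|^2$, and pass to a subsequence.

\begin{proposition}\label{prop:tail}
Assume (B3). Fix $\bla_*\in\cC$, a test function $f$ and $M>0$. The limit $\kappa(f)$ exists and is finite. There is a function $\ee(a)\to0$ as $a\to\infty$ such that, for every $a\geq1$ and every admissible sequence with limit $(\bla_*,\theta_*)$ and $\theta_*\leq Me^{-a}$,
\[
\limsup_{i\to\infty}\big|\E[1-e^{-N_i(f)}]-\kappa(f)\,a\theta_*\big|\leq\ee(a)\,ae^{-a}.
\]
\end{proposition}

\begin{proof}
In Steps 1--3, $f$ vanishes outside a bounded set $B$. Fix $L$ and a large $r$. The function $\delta$, which tends to zero at infinity, may depend on $f,L,M,\bla_*$ and may change from line to line.

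\smallskip\noindent\emph{Step 1: reduction to generation $n-r$.}
Let $N:=N_i(f)$, and let $N_w$ be the contribution to $N$ of the descendants of $w$. Let $N^g$ and $N_w^g$ be the corresponding sums over good particles. With $w$ ranging over the good particles of generation $n-r$, put
\[
X:=\sum_w(1-e^{-N_w}),\qquad X^g:=\sum_w(1-e^{-N_w^g}).
\]
We have $N=N^g$ unless $\zeta+B$ contains a particle that is not good. Next, $N^g=\sum_wN_w^g$, and so
\[
0\leq X^g-(1-e^{-N^g})\leq\Nsp.
\]
Indeed, the difference vanishes unless at least two of the $w$ have good descendants in $\zeta+B$, and in that case $\Nsp$ counts all of these descendants. Finally, $X-X^g$ is nonnegative and at most the number counted in Lemma \ref{lem:barrier}(iii). By \eqref{eq:globalmin} and Lemmas \ref{lem:barrier} and \ref{lem:cluster},
\begin{equation}\label{eq:step1}
\limsup_i\big|\E[1-e^{-N}]-\E X\big|\leq e^{-a}+a\theta_*\big(Ce^{-cL}+\delta(a)+\delta(r)\big).
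\end{equation}

\smallskip\noindent\emph{Step 2: computation of $\E X$.}
The branching property and the many-to-one formula give
\[
\E X=e^h\,\E\big[(e^V\Psi_f)(-r,\bX_{n-r}-\bx);\ (Z_k)_{k\leq n-r}\text{ is good}\big].
\]
The function $\Psi_f$ does not depend on $\bla$, and it is continuous $\m$-a.e.\ on $\G_r$. To see the latter, note that only finitely many generations matter. By Fubini's theorem, for a.e.\ $z$ the function $f$ is almost surely continuous at all the relevant points $z+z(u)$, and bounded convergence applies.

For a cell $Q\subseteq\G_r$, we have $\sup_Qe^V\Psi_f\ll\sum_{m\leq r+C}\p(Z_m\in B-Q)$. Therefore
\[
\sum_{Q\subseteq\G_r,\ |Q|>R}(1+|Q|)\sup_Qe^V\Psi_f\ll\sum_{m\leq r+C}\E\big[1+|Z_m|;\ |Z_m|>R-C\big],
\]
which tends to zero as $R\to\infty$, uniformly in $\bla$. On the other hand, Lemma \ref{lem:ballot}(iv) gives
\begin{equation}\label{eq:cellprob}
\p\big((Z_k)_{k\leq n-r}\text{ is good},\ Z_{n-r}\in\zeta+Q\big)\ll(1+a)(1+L+|Q|)\,n^{-1-d/2}.
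\end{equation}
We may thus truncate $e^V\Psi_f$ with a continuous cutoff and apply Proposition \ref{prop:llt}, using that $V_i\to V_*$ locally uniformly. This gives
\[
\E X=\theta\,c_0U(a)\int_{\G_r}\widehat U(V+L)\,e^V\Psi_f\dd\m+o(1).
\]
By Lemma \ref{lem:ballot}(ii), $U(a)/a\to1$ uniformly in $\bla$, and $|\widehat U(V+L)-V_+|\leq\ee V_++C_{\ee,L}$ for every $\ee>0$. As $i\to\infty$, the integrals of $V_+e^V\Psi_f$ and $e^V\Psi_f$ over $\G_r$ converge to their values at $\bla_*$. By Lemma \ref{lem:haar}, the first of these values is bounded in $r$, and the second tends to zero as $r\to\infty$. Combining this with \eqref{eq:step1}, we obtain
\begin{equation}\label{eq:step2}
\limsup_i\big|\E[1-e^{-N}]-\kappa_r(f)\,a\theta_*\big|\leq e^{-a}+a\theta_*\big(Ce^{-cL}+\delta(a)+\delta(r)\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the limit in $r$.}
Apply \eqref{eq:step2} with two values $r,r'$ along a sequence satisfying \eqref{eq:exist}. Dividing by $a\theta_*$ and letting $a\to\infty$ gives
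\[
|\kappa_r(f)-\kappa_{r'}(f)|\leq2Ce^{-cL}+\delta(r)+\delta(r').
\]
Since $L$ is arbitrary, $\kappa_r(f)$ is a Cauchy sequence. Now let $r\to\infty$ in \eqref{eq:step2}, and then let $L$ tend to infinity slowly enough with $a$. This proves the proposition for bounded supports.

\smallskip\noindent\emph{Step 4: general supports.}
Let $f_R(z):=f(z)\one_{\{|z|<R\}}$, where $R$ is large and the sphere of radius $R$ is $\m$-null. By \eqref{eq:far2}, $0\leq\kappa_r(f)-\kappa_r(f_R)\ll e^{-cR}$ uniformly in $r$. Hence $\kappa(f)$ exists and equals $\lim_R\kappa(f_R)$. By \eqref{eq:far1}, replacing $f$ with $f_R$ changes $\E[1-e^{-N_i(f)}]$ by at most $e^{-a}+Ca\theta_*e^{-cR}+o(1)$. Letting $R$ tend to infinity slowly enough with $a$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:positive}
Assume (B3). Let $K$ be as in Theorem \ref{thm:general} and $B=\{0\}\times K$. Then $\kappa(\infty\cdot\one_B)>0$.
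\end{lemma}

\begin{proof}
For large $a$, take a sequence as in \eqref{eq:exist} with $M=1$. Let $L:=1+\sup_B|V|$ and $c_1:=c_0\int_Be^V\dd\m>0$. Let $\mathcal N$ be the number of good particles in $\zeta+B$. Since $\widehat U(V+L)\geq1$ on $B$, Proposition \ref{prop:llt} with $r=0$ gives $\E\mathcal N\geq(c_1+o(1))a\theta$. By Lemma \ref{lem:cluster}, we can fix $r$ such that $\E\Nsp\leq c_1a\theta/3$ for all large $a$ and $n$.

For a good particle $w$ of generation $n-r$, let $n_w$ count its descendants in $\zeta+B$. For a cell $Q\subseteq\G_r$, put $n_Q:=\#\{|u|=r:z(u)\in B-Q\}$. By \eqref{eq:cellprob}, for $J\geq0$,
\[
\E\sum_wn_w\one_{\{n_w>J\}}\ll a\theta\sum_{Q\subseteq\G_r}(1+|Q|)\Big(\sup_Qe^V\Big)\,\E[n_Q;\ n_Q>J].
\]
The series converges for $J=0$, because $(\sup_Qe^V)\,\E n_Q\ll\p(Z_r\in B-Q)$. We can therefore choose $J\geq1$, independently of $a$, such that the left side is at most $c_1a\theta/3$. Since
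\[
\mathcal N\leq J\one_{\{\mathcal N\geq1\}}+\sum_wn_w\one_{\{n_w>J\}}+\Nsp,
\]
we obtain $\p(\mathcal N\geq1)\geq(c_1+o(1))a\theta/(3J)$. Proposition \ref{prop:tail}, with $a\to\infty$, gives $\kappa(\infty\cdot\one_B)\geq c_1/(3J)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:prooflocal}

We return to writing $(\bla,\theta)$ for the limit. Fix $k$ and condition on $\cF_k$. For large $i$, the generations before $k$ do not contribute to $N_i(f)$, by \eqref{eq:cone}. Thus $N_i(f)=\sum_{|u|=k}N_{i,u}$ is a finite sum of conditionally independent terms. The term $N_{i,u}$ is distributed as $N_i(f)$ with $\zeta_i$ replaced by $\zeta_i-z(u)$. This shifted sequence is admissible with limit $(\bla,\theta e^{-V(u)})$.

(i) Put $\phi_{i,u}:=\E[1-e^{-N_{i,u}}\mid\cF_k]$. Almost surely, for large $k$, all particles of generation $k$ have $V(u)\geq1$. Proposition \ref{prop:tail}, with $a=V(u)$ and $M=\theta$, then gives
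\begin{equation}\label{eq:phi}
\limsup_i\big|\phi_{i,u}-\theta\kappa(f)V(u)e^{-V(u)}\big|\leq\ee(V(u))\,V(u)e^{-V(u)}.
\end{equation}
Recall that $\min_{|u|=k}V(u)\to\infty$ and $\sum_{|u|=k}V(u)e^{-V(u)}\to D$. So, as $i\to\infty$ and then $k\to\infty$, we have $\max_u\phi_{i,u}\to0$ and $\sum_u\phi_{i,u}\to\theta\kappa(f)D$. Since $\E[e^{-N_i(f)}\mid\cF_k]=\prod_u(1-\phi_{i,u})$, it follows that
\[
\lim_{k\to\infty}\limsup_{i\to\infty}\big|\E[e^{-N_i(f)}\mid\cF_k]-e^{-\theta\kappa(f)D}\big|=0\qquad\text{a.s.}
\]
Bounded convergence proves the claim for $E\in\bigcup_j\cF_j$, and approximation extends it to all $E$.

For bounded $B$, the number of particles in $\zeta_i+B$ is tight. Indeed, all of them are good with probability close to one when $a$ and then $L$ are large, by \eqref{eq:globalmin} and Lemma \ref{lem:barrier}(ii). The expected number of good ones is bounded, by Lemma \ref{lem:ballot}(iv). Together with the convergence of Laplace functionals, this gives convergence of the point processes.

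(ii) Here $D=0$ a.s. By \eqref{eq:far1} with $R=0$ and $a=V(u)$, almost surely for large $k$,
\[
\limsup_i\p(N_i(f)\neq0\mid\cF_k)\ll(1+\theta)\sum_{|u|=k}(1+V(u))e^{-V(u)}.
\]
The right side tends to zero a.s.\ as $k\to\infty$, and bounded convergence finishes the proof.\qed

\subsection{Proofs of Theorems \ref{thm:iid} and \ref{thm:general} and Corollary \ref{cor:gumbel}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $B:=\{m\in\Z:m\leq0\}\times K$ and $f:=\infty\cdot\one_B$. Since $\gamma>0$, $f$ is a test function. Write $\tau_i:=\tau(\bx_i+K)$. For $\zeta_i=(n_i,\bx_i)$, we have $e^{-N_i(f)}=\one_{\{\tau_i>n_i\}}$. Also, $\Psi_f(-r,-\by)=\p(\tau(\by+K)\leq r)$ and $V(-r,-\by)=\bla\cdot\by-\gamma r$. Thus $\kappa(f)$ is the constant in \eqref{eq:kappaK}. Under (B3), it is positive by Lemma \ref{lem:positive} and monotonicity in $f$.

Suppose that $n_i-A_i\to s\in\R$ along a subsequence. Then $\bx_i-n_i\bv_i=o(\sqrt{n_i})$ and
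\[
\theta_i=e^{\gamma_i(n_i-A_i)}(t_i/n_i)^{1+d/2}\longrightarrow e^{\gamma s},
\]
so the subsequence is admissible. Part (ii) now follows from Theorem \ref{thm:local}(ii). Theorem \ref{thm:local}(i) gives the convergence in part (i) uniformly over $|n-A_i|\leq J$, for every fixed $J$.

It remains to treat $|n-A_i|>J$. Both quantities compared in (i) are nonincreasing in $n$ and at most $\p(E)$. The second tends to $\p(E)$ as $n-A_i\to-\infty$, and to $\p(E\cap\{D=0\})=\p(E\setminus\cS)$ as $n-A_i\to+\infty$. The first is at least $\p(E\setminus\cS)-o(1)$ uniformly in $n$, since the range of the BRW is bounded on extinction. Letting $J\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
The non-lattice condition gives (B1) with $\HH=\R^d$. Let $\cC$ be the image under $\bla(\cdot)$ of a small closed neighborhood of $\be$. We may assume that $\cC$ lies in a cube contained in the interior of $\{\Lambda<\infty\}$. Then $\bar e(\by)$ is at most the sum of $e^{\bla'\cdot\by}$ over the vertices $\bla'$ of the cube. Hence (B2) holds, and $\bar e(\bxi)$ has a finite moment of some order greater than one.

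Let $\chi$ be the number of children. The function $\psi(t):=t\log^2(e+t)$ is convex on $[0,\infty)$ and satisfies $\psi(st)\leq4\psi(s)\psi(t)$. Jensen's inequality gives
\[
\E\psi(\overline W)\leq\E\psi\big(\chi\,\bar e(\bxi)\big)\leq4\,\E\psi(\chi)\,\E\psi(\bar e(\bxi)),\qquad
\E\psi(W)\geq\E\psi(\chi/\rho).
\]
So (B3) holds if $\sum j(\log j)^2p_j<\infty$, and $\E[W(\log_+W)^2]=\infty$ otherwise.

Given a sequence $\bx_i$ as in the theorem, take $\bla_i:=\bla(\bx_i/|\bx_i|)$. Then $t_i=|\bx_i|/c(\bx_i/|\bx_i|)$, $\bx_i=t_i\bv_i$ and $A_i=A(\bx_i)$. Apply Theorem \ref{thm:general} with $K$ the unit ball and $E=\cS$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gumbel}]
Conditionally on $\cS$, the probability that $\lceil A(\bx)+\Theta\rceil>n$ equals the expectation in Theorem \ref{thm:iid}(i). The laws are carried by $\Z$ and are tight after subtracting $\lfloor A(\bx)\rfloor$, so the first two claims follow.

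Every $s\in[0,1)$ occurs as a limit of fractional parts of $A(x\be)$. If $\tau_{x\be}-b(x)$ converged in law, the laws of $\lceil s+\Theta\rceil$ for $s\in[0,1)$ would be translates of one another, necessarily by integers. This is impossible because the distribution function of $\Theta$ is strictly increasing.
\end{proof}

\section{Extensions and applications}\label{sec:ext}

\subsection{The maximum in a tube}

In the model of Section \ref{sec:iid}, let $M_n$ be the largest first coordinate among the particles of generation $n$ within distance one of the first axis. Tightness of the recentered $M_n$ was proved in \cite{BZ}. Here there is no rounding, and we obtain convergence in law.

\begin{corollary}
Suppose that $\be_1$ is regular and $\sum j(\log j)^2p_j<\infty$. Let $\lambda_1:=\bla(\be_1)\cdot\be_1$. There is $\kappa'\in(0,\infty)$ such that, for all $s\in\R$,
\[
\p\Big(M_n<c(\be_1)n-\frac{d+2}{2\lambda_1}\log n+s\Big)\longrightarrow\E\exp\big(-\kappa'De^{-\lambda_1s}\big).
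\]
\end{corollary}

\begin{proof}
Let $B$ be the half-tube $\{0\}\times\{\by:y_1\geq0,\ |\by-y_1\be_1|\leq1\}$. It satisfies \eqref{eq:cone} because $\lambda_1>0$. Apply Theorem \ref{thm:local} to $f=\infty\cdot\one_B$ and $\bx_n=(c(\be_1)n-\frac{d+2}{2\lambda_1}\log n+s)\be_1$, for which $\theta=e^{-\lambda_1s}$. The constant $\kappa'=\kappa(f)$ is positive by Lemma \ref{lem:positive}.
\end{proof}

\subsection{Several directions}

The Gumbel variables attached to different limiting directions are independent of one another and of the BRW. This is the case of first passage test functions in the following statement.

\begin{proposition}
Assume (B1)--(B3). For $1\leq j\leq J$, take an admissible sequence with limit $(\bla^j,\theta^j)$ and a test function $f^j$ for $\bla^j$. If the $\bla^j$ are distinct, then, for every event $E$ determined by the BRW,
\[
\E\Big[\one_E\exp\Big(-\sum_jN_i^j(f^j)\Big)\Big]\longrightarrow\E\Big[\one_E\exp\Big(-\sum_j\theta^j\kappa^j(f^j)D^j\Big)\Big],
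\]
where a superscript $j$ refers to the $j$th sequence.
\end{proposition}

\begin{proof}
We repeat the argument of Section \ref{sec:prooflocal}. By Bonferroni's inequality, $\E[1-\exp(-\sum_jN_{i,u}^j)\mid\cF_k]$ differs from $\sum_j\phi_{i,u}^j$ by at most $\sum_{j<l}\min(\phi_{i,u}^j,\phi_{i,u}^l)$. Bound each minimum by the geometric mean and use \eqref{eq:phi}. It then suffices to show that, for $j\neq l$,
\[
\sum_{|u|=k}|z(u)|\,e^{-(V^j(u)+V^l(u))/2}\longrightarrow0\qquad\text{a.s.}
\]
By (B1), the Cauchy--Schwarz inequality is strict in $\varrho:=\E\sum_{|u|=1}e^{-(V^j(u)+V^l(u))/2}<1$. The displayed sum has expectation $O(k\varrho^k)$, which is summable.
\end{proof}

\subsection{Periodic walks}

Assumption (B1) excludes periodic jumps such as those of the simple random walk. Suppose that the displacements lie in a coset $\by_0+\HH$, and that (B1) holds after subtracting $\by_0$. Replacing $\bet(u)$ with $\bet(u)-|u|\by_0$ leaves $V(u)$ unchanged and preserves (B2) and (B3). Theorem \ref{thm:local} does not require $\gamma>0$, so it applies to the shifted walk. It therefore describes the original walk near space-time points $(n,\bx)$ with $\bx\in n\by_0+\HH$.

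\section{Concluding remarks}

For the model and the directions considered in \cite{BCMZ,BZ}, Theorem \ref{thm:iid} gives the asymptotic law of the FPT under a necessary and sufficient condition on the offspring distribution. Several related questions are not addressed here. When $\sum j(\log j)^2p_j=\infty$, we show that $A(\bx)$ is too early, but we do not find the correct centering. We do not treat directions in which no tilt satisfies $\bla\cdot\bv=\gamma$, or the joint law for targets that move apart while sharing a limiting direction. The delayed branching model of \cite{BCMZ} has two types of particles and would require a multitype version of our arguments.

\appendix
\section{Proofs of the random walk estimates}

The methods of this appendix are standard. We include the proofs because we need uniformity in $\bla$, arbitrary groups $\HH$, and only two moments. For local limit theorems in cones, see \cite{DW} for lattice walks and \cite{PPS} for non-lattice walks.

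Let $g$ be the $N(\mathbf0,\Sigma)$ density and $\widehat\mu$ the characteristic function of $\mu$. Uniform integrability and the lower bound on $\Sigma$ give $\delta,c>0$, independent of $\bla$, such that
\[
\p(S_1>\delta)\geq\delta,\qquad\p(S_1<-\delta)\geq\delta,\qquad|\widehat\mu(\bt)|\leq e^{-c|\bt|^2}\quad\text{for }|\bt|\leq\delta.
\]
They also ensure that the central limit theorem and Donsker's theorem hold along every convergent sequence in $\cC$. By Esseen's concentration inequality \cite{Esseen},
\begin{equation}\label{eq:conc}
\sup_{\text{unit cubes }\Delta}\p(\bX_m\in\Delta)\ll(1+m)^{-d/2},\qquad\sup_b\p(S_m\in[b,b+1])\ll(1+m)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ballot}]
(i) Split the path at the first time it attains its minimum over $[0,k]$. Summed over their lengths, the two parts give the renewal measures of the strict descending and the weak ascending ladder heights; for the second part this is the duality lemma. Both measures give mass $O(1)$ to unit intervals, since a ladder step exceeds $\delta$ in absolute value with probability at least $\delta$. The minimum of $a+S$ lies in $[0,\min(a,b+1)]$, and (i) follows.

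(ii) Let $O:=-(a+S_{T_a})$, so that $U(a)=a+\E O$. Decomposing according to the position before the last step and using (i),
\[
\E[O;\ O>s]\ll(1+a)\sum_{j\geq0}\E\big[|S_1|;\ |S_1|>j+s\big]\ll(1+a)\,\E\big[|S_1|+S_1^2;\ |S_1|>s\big].
\]
The last expectation tends to zero as $s\to\infty$, uniformly in $\bla$. This gives the bounds on $U$. By optional stopping,
\[
\E[a+S_m;\ T_a>m]=U(a)-\E[O;\ T_a>m].
\]
The last term is at most $s\,\p(T_a>m)+\E[O;\ O>s]$, so the uniform convergence follows from (iii).

(iii) We use an argument from \cite{DSW}. Both $(S_m)_+$ and $\one_{\{T_a>m\}}$ are nondecreasing functions of the increments. By Harris's inequality and the preceding identity,
\[
\p(T_a>m)\,\E(S_m)_+\leq\E[a+S_m;\ T_a>m]\leq U(a)\ll1+a.
\]
Moreover, $\E(S_m)_+\geq c\sqrt m$ for $m\geq1$, by the central limit theorem and $\E(S_m)_+\geq\E(S_1)_+\geq\delta^2$.

(iv), (v) Apply (iii) to the first $\lfloor m/20\rfloor$ steps and to the time reversal of the last $\lfloor m/20\rfloor$ steps. Then apply \eqref{eq:conc} to the steps in between.
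\end{proof}

The next lemma is a uniform version of Stone's local limit theorem \cite{Stone}.

\begin{lemma}\label{lem:stone}
Let $F:\HH\to\R$ be bounded, compactly supported and continuous $\m$-a.e. As $m\to\infty$, uniformly over $\bla\in\cC$, $\bx\in\HH$ and half-spaces $P\subseteq\R^d$,
\[
m^{d/2}\,\E\big[(F\one_P)(\bX_m-\bx)\big]-g\Big(\frac{\bx-m\bv}{\sqrt m}\Big)\int_{P\cap\HH}F\dd\m\longrightarrow0.
\]
\end{lemma}

\begin{proof}
We may work along a sequence on which $\bla$ converges and the value of $g$ in the display tends to some $g_\infty\geq0$. The annihilator $\HH^\perp:=\{\bt:\bt\cdot\HH\subseteq2\pi\Z\}$ is discrete. The function $\widehat\mu(\bt)^me^{-\ii\bt\cdot\bx}$ is $\HH^\perp$-periodic. By (B1) and compactness, it is exponentially small on compact sets disjoint from $\HH^\perp$.

Let $F_1$ be a Schwartz function whose Fourier transform $\widehat F_1$ has compact support. Fourier inversion, with the Gaussian approximation of $\widehat\mu^{\,m}$ near each point of $\HH^\perp$, gives
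\[
m^{d/2}\,\E F_1(\bX_m-\bx)\longrightarrow g_\infty\sum_{\bt\in\HH^\perp}\widehat F_1(\bt)=g_\infty\int_\HH F_1\dd\m,
\]
where the equality is Poisson summation. Take $F_1(\by)=F_0(\by)e^{\ii\bt\cdot\by}$, where $F_0>0$ is a fixed function of the same class and $\bt$ is arbitrary. L\'evy's continuity theorem shows that $m^{d/2}\p(\bX_m-\bx\in\cdot)$ converges vaguely to $g_\infty\m$. This proves the claim without the factor $\one_P$.

For the uniformity in $P$, we may assume that $F\geq0$. The support of $F$ meets finitely many connected components of $\HH$. Each is an affine subspace on which $\m$ is a multiple of Lebesgue measure, or a single point. Weak convergence to an absolutely continuous measure is uniform over convex sets \cite{Rao}, and this finishes the proof.
\end{proof}

Put $s(\by):=-\bla\cdot\by$ and $\mathfrak k(\by):=2\sigma^{-2}s(\by)_+\,g(\by)$. The proof of the next lemma follows the method of \cite{DW}.

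\begin{lemma}\label{lem:meander}
Let $\varphi:\R^d\to\R$ be bounded and uniformly continuous. Uniformly for $\bla\in\cC$ and bounded $a\geq0$,
\[
\sqrt m\,\E\big[\varphi(\bY_m/\sqrt m);\ T_a>m\big]-U(a)\int_{\R^d}\varphi\,\mathfrak k\dd\by\longrightarrow0.
\]
The same holds for $-\bY$, with $\widehat T_a$ and $\widehat U(a)$.
\end{lemma}

\begin{proof}
Let $(\mathbf B_t)$ be a Brownian motion with covariance $\Sigma$, and let $\mathbf n:=-\Sigma\bla/\sigma^2$, so that $s(\mathbf n)=1$. The reflection $\by\mapsto\by-2s(\by)\mathbf n$ preserves the law of $\mathbf B$. Let $\widetilde\varphi$ be odd under this reflection and equal to $\varphi$ on $\{s>0\}$, and put $\Gamma_t(\by):=\E\widetilde\varphi(\by+\mathbf B_t)$. For $s(\by)\geq0$, the reflection principle gives
\[
\Gamma_t(\by)=\E\big[\varphi(\by+\mathbf B_t);\ s(\by+\mathbf B_{t'})>0\text{ for }t'\leq t\big].
\]
The function $\Gamma_t$ vanishes on $\{s=0\}$, its derivatives in $(t,\by)$ are bounded for $t\in[1/2,1]$, and $\mathbf n\cdot\nabla\Gamma_1(\mathbf0)=\int\varphi\,\mathfrak k$. Hence, for $0<\ee<1/2$,
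\begin{equation}\label{eq:Gamma}
\Big|\Gamma_{1-\ee}(\by)-s(\by)\int\varphi\,\mathfrak k\Big|\ll|s(\by)|\,(|\by|+\ee).
\end{equation}

Let $\ell:=\lfloor\ee m\rfloor$. Apply the Markov property at time $\ell$ and Donsker's theorem to the remaining steps. The approximation is uniform in the starting point, because $\varphi$ is uniformly continuous and the Brownian minimum has a continuous distribution function. Since $\p(T_a>\ell)=O(m^{-1/2})$ for fixed $\ee$,
\[
\sqrt m\,\E\big[\varphi(\bY_m/\sqrt m);\ T_a>m\big]=\sqrt m\,\E\big[\Gamma_{1-\ee}(\bY_\ell/\sqrt m);\ T_a>\ell\big]+o(1).
\]
Optional stopping and Lemma \ref{lem:ballot}(iii) give
\[
\E\big[|\bY_\ell|^2;\ T_a>\ell\big]\leq\operatorname{tr}\Sigma\cdot\E\min(T_a,\ell)\ll\sqrt\ell.
\]
By Lemma \ref{lem:ballot}(ii), $\E[|S_\ell|;\ T_a>\ell]\ll1$ and $\E[S_\ell;\ T_a>\ell]-U(a)\to0$. Using \eqref{eq:Gamma}, the quantity of interest is therefore $U(a)\int\varphi\,\mathfrak k+O(\sqrt\ee)+o(1)$. Let $\ee\to0$.
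\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:llt}]
Fix a small $\ee>0$. Put $m:=n-r$, $m_1:=\lfloor(1-\ee)m/2\rfloor$ and $m_2:=m-2m_1$. For large $n$, we have $m_1<n/2<m-m_1$ and $h-L\geq-a$. Let $\mathcal E$ be the event that the path obeys the barriers at the times $k\leq m_1$ and $m-m_1\leq k\leq m$. Every good path lies in $\mathcal E$.

\smallskip\noindent\emph{The contribution of $\mathcal E$.}
Let $\widehat\bY_k:=\bY_{m-k}-\bY_m$. In this proof, $\widehat S_k:=s(\widehat\bY_k)$, and $\widehat T_b$ refers to this copy of the reflected walk. With $\by:=\bX_m-\bx$ and $b(\by):=V(-r,\by)+L$, the event $\mathcal E$ is
\[
\{T_a>m_1\}\cap\Big\{b(\by)+\min_{k\leq m_1}\widehat S_k\geq0\Big\}.
\]
Let $b_0\geq0$ be an upper bound for $b$ on the support of $F$. Condition on the first and the last $m_1$ steps. The second event then restricts $\by$ to a half-space. Lemma \ref{lem:stone}, applied to the middle $m_2$ steps, shows that the conditional expectation of $F(\by)\one_{\mathcal E}$ is
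\[
\one_{\{T_a>m_1,\ \widehat T_{b_0}>m_1\}}\,m_2^{-d/2}\bigg[g\Big(\frac{\bY_{m_1}-\widehat\bY_{m_1}}{\sqrt{m_2}}\Big)\int_\HH F(\by)\one_{\{b(\by)+\min_{k\leq m_1}\widehat S_k\geq0\}}\,\m(\mathrm d\by)+o(1)\bigg].
\]
Here we used $\bx-m\bv=o(\sqrt n)$ and the fact that $g$ is even and Lipschitz. The $o(1)$ is uniform, and the event in the first indicator has probability $O(1/n)$.

The two outer blocks are independent. Apply Lemma \ref{lem:meander} to each of them, for each fixed $\by$, and integrate in $\by$. With $\alpha:=2\ee/(1-\ee)$, we obtain
\[
n^{1+d/2}\,\E[F(\bX_m-\bx);\ \mathcal E]=c_\ee\,U(a)\int_\HH F(\by)\,\widehat U(b(\by))\,\m(\mathrm d\by)+o(1),
\]
where
\[
c_\ee:=\Big(\frac2{1-\ee}\Big)^{1+d/2}\iint\alpha^{-d/2}g\Big(\frac{\by'-\by''}{\sqrt\alpha}\Big)\,\mathfrak k(\by')\,\mathfrak k(\by'')\dd\by'\dd\by''.
\]
As $\ee\to0$, $c_\ee\to2^{1+d/2}\int\mathfrak k^2$ uniformly in $\bla$. The function $g^2$ is $2^{-d/2}g(\mathbf0)$ times the $N(\mathbf0,\Sigma/2)$ density, under which $s_+^2$ has mean $\sigma^2/4$. The limit of $c_\ee$ is therefore $2g(\mathbf0)/\sigma^2=c_0$.

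\smallskip\noindent\emph{Paths in $\mathcal E$ that are not good.}
Such a path has $S_k\leq h$ for some $k\in[m_1,m-m_1]$, and $h=O(\log n)$. For large $n$, it follows that
\[
S_{m_1}\leq2\ee^{1/4}\sqrt n\qquad\text{or}\qquad\max_{k\leq m_2}|S_{m_1+k}-S_{m_1}|\geq\ee^{1/4}\sqrt n.
\]
The intersection of this event with $\{T_a>m_1\}$ has probability $\ll(1+a)(\ee^{1/2}+o(1))n^{-1/2}$. This follows from Lemma \ref{lem:meander} for the first alternative, and from Kolmogorov's inequality and Lemma \ref{lem:ballot}(iii) for the second.

Given the first $m-m_1$ steps, the last block must satisfy $\widehat T_{b_0}>m_1/2$ and must bring $\bX_m-\bx$ into the support of $F$. Apply Lemma \ref{lem:ballot}(iii) to its second half and \eqref{eq:conc} to its first half. The conditional probability is $O(n^{-(d+1)/2})$, uniformly in $\ee$. These paths therefore contribute $O(\ee^{1/2})+o(1)$ after multiplication by $n^{1+d/2}$. Letting $i\to\infty$ and then $\ee\to0$ proves the proposition.
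\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aidekon} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. \emph{Period. Math. Hungar.} 61 (2010), 43--54.

\bibitem{ABK} L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013), 535--574.

\bibitem{BKLMZ} J. Berestycki, Y. H. Kim, E. Lubetzky, B. Mallein and O. Zeitouni. The extremal point process of branching Brownian motion in $\R^d$. \emph{Ann. Probab.} 52 (2024); arXiv:2112.08407.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{BCMZ} J. Blanchet, W. Cai, S. Mohanty and Z. Zhang. On the first passage times of branching random walks in $\R^d$. arXiv:2404.09064.

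\bibitem{BZ} J. Blanchet and Z. Zhang. Tightness analysis of first passage times of $d$-dimensional branching random walk. arXiv:2410.02635.

\bibitem{Bramson} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983), no. 285.

\bibitem{BDZ} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1897--1924.

\bibitem{Chen} X. Chen. A necessary and sufficient condition for the non-trivial limit of the derivative martingale in a branching random walk. \emph{Adv. in Appl. Probab.} 47 (2015), 741--760; arXiv:1402.5864.

\bibitem{DSW} D. Denisov, A. Sakhanenko and V. Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.} 46 (2018), 3313--3350.

\bibitem{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.

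\bibitem{Esseen} C. G. Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 210--216.

\bibitem{Gartner} J. G\"artner. Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities. \emph{Math. Nachr.} 105 (1982), 317--351.

\bibitem{Hu} Y. Hu. Bramson correction and convergence to the critical wave for Fisher--KPP equations on $\Z^d$. arXiv:2609.10143.

\bibitem{KLZ} Y. H. Kim, E. Lubetzky and O. Zeitouni. The maximum of branching Brownian motion in $\R^d$. \emph{Ann. Appl. Probab.} 33 (2023); arXiv:2104.07698.

\bibitem{LS} S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{Lyons} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

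\bibitem{Madaule} T. Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017), 27--63.

\bibitem{PPS} T. D. C. Pham, M. Peign\'e and D. T. Son. A local limit theorem for nonlattice multidimensional random walks in cones. arXiv:2603.26228.

\bibitem{Rao} R. Ranga Rao. Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi and V. Roussier-Michon. Sharp large time behaviour in $N$-dimensional Fisher--KPP equations. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7265--7290.

\bibitem{Shi} Z. Shi. \emph{Branching Random Walks}. Lecture Notes in Mathematics 2151, Springer, 2015.

\bibitem{Stone} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965), 546--551.

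\end{thebibliography}

\end{document}
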